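# Interference channels with delayed state information: exact capacity for every link law, and one bit for every fading law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vahid and Calderbank determined the capacity region of the two-user erasure interference channel with delayed state information when the four links have equal marginals and symmetric correlations. We determine it for every joint law of the links, in both their finite-field model and their packet model. The general region has an additional constraint, which can be active even for independent links, and it is not determined by pairwise correlations. More generally, we find the single-letter capacity region of every injective deterministic interference channel with delayed i.i.d. state. For the scalar Gaussian channel with arbitrary joint fading, we determine the capacity region to within one bit. Each transmitter needs only the past states of its own cross link.

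## 1. Introduction

Throughout, $\{i,j\}=\{1,2\}$. Transmitter $i$ sends a uniform message $W_i$ to receiver $i$ in $N$ channel uses. The states $S_t$ are i.i.d. (except in Section 8), and $W_1,W_2,S^N$ are independent. The receivers know the states. The input $X_{it}$ is a function of $(W_i,S^{t-1})$, and there is no output feedback. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error.

In the *erasure interference channel*, $S=(\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22})\in\{0,1\}^4$ and
$$Y_i=\alpha_{ii}X_i+\alpha_{ij}X_j$$
over a finite field $\mathbb F$. Rates for finite-field channels are in field symbols. Other rates are in bits. The *packet network* of [1] is the analogous model with real gains and linear encoding; it is recalled in Section 6.

### Previous results

Vahid, Maddah-Ali and Avestimehr [2] found $\mathcal C$ for four independent Bernoulli($p$) links. They also obtained partial results for independent links with different direct and cross probabilities. Vahid and Calderbank [3] showed, for identically distributed independent links, that each transmitter needs only the past states of its two outgoing links.

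The main theorem of [1] allows correlation. Suppose all four links are Bernoulli($p$), the correlation is $\rho_{\rm Tx}$ at both transmitters, and it is $\rho_{\rm Rx}$ at both receivers. Then the capacity and packet throughput regions are
$$0\le R_i\le p,\qquad R_i+R_j/\beta\le \Pr(\alpha_{ii}\vee\alpha_{ij}=1),\qquad \beta=1+(1-\rho_{\rm Tx})(1-p). \tag{1}$$
Here and below $\vee$ denotes the maximum.

Without state, El Gamal and Costa [4] solved injective deterministic channels. Etkin, Tse and Wang [5] solved the Gaussian channel to within one bit, and Telatar and Tse [6] unified these results. With fading, Farsani [7] obtained a one-bit gap when each transmitter knows its *current* cross link. Sebastian, Karakus and Diggavi [8] obtained a gap that uses no transmitter state information and also applies to delayed information. Their gap depends on the fading law: it is 1.83 bits for Rayleigh fading and infinite for on/off fading.

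### The erasure channel with an arbitrary law

Define
$$d_i=\Pr(\alpha_{ii}=1),\qquad c_i=\Pr(\alpha_{ji}=1),\qquad u_i=\Pr(\alpha_{ii}=1,\ \alpha_{ij}=\alpha_{ji}=0),$$
$$a_i=\Pr(\alpha_{ii}\vee\alpha_{ji}=1),\qquad b_i=\Pr(\alpha_{ii}\vee\alpha_{ij}=1).$$

**Theorem 1.** *For every law on $\{0,1\}^4$ and every finite field, $\mathcal C$ consists of the nonnegative pairs for which there exist $\tau_1,\tau_2\in[0,1]$ such that, for $i=1,2$,*
$$R_i\le d_i,\qquad R_i\le a_i\tau_i,\qquad R_i+c_j\tau_j\le b_i, \tag{2}$$
$$R_i+c_j\tau_j\le c_j+(c_i+u_i)\tau_i. \tag{3}$$
*The packet throughput region is the same. Both are achieved when transmitter $i$ learns only the past values of $\alpha_{ji}$.*

For $a_1,a_2>0$, dropping (3) leaves the region
$$\mathcal O:\qquad 0\le R_i\le d_i,\qquad R_i+(c_j/a_j)R_j\le b_i,$$
which is the general form of the outer bound used in [1,2].

**Corollary 1.**

(a) *Under the hypotheses of [1], with $p>0$, we have $\mathcal C=\mathcal O$, which is (1).*

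(b) *Suppose the links are independent, with direct probability $d>0$ and cross probability $c>0$. Then $\mathcal C=\mathcal O$ if and only if $d(1-c)(c+d-cd)\le c$.*

(c) *If the five parameters do not depend on $i$ and $c>0$, the largest symmetric rate is*
$$\min\Big\{d,\ \frac{ab}{a+c},\ c+u,\ \frac{c^2+ub}{c+u}\Big\}. \tag{4}$$

(d) *Two laws with identical pairwise marginals can have different capacity regions.*

For example, independent links with $d=1$ and $c=1/3$ have symmetric capacity $5/7$, whereas $\mathcal O$ permits $3/4$.

## 2. The general theorems

An *injective interference channel* generates interference signals $T_i\sim P_{T_i|X_i,S}$, conditionally independently, and outputs
$$Y_i=f_i(X_i,T_j,S),$$
where each map $f_i(x,\cdot,s)$ is one-to-one. We consider two classes.

* **Finite channels.** All alphabets are finite. The channel is *deterministic* if $T_i$ is a function of $(X_i,S)$.
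* **Gaussian channels.** Here $Y_i=H_{ii}X_i+T_j$ and $T_j=H_{ij}X_j+\Omega_i$, with $\Omega_i\sim\mathcal{CN}(0,I)$ and average input power at most one. The state consists of the four complex matrices. Their joint law is arbitrary, provided each matrix $H$ satisfies $\mathbb E\log(1+\|H\|^2)<\infty$.

An *input law* is a distribution $P=P_QP_{U_1X_1|Q}P_{U_2X_2|Q}$ on standard Borel spaces, independent of $S$. In the Gaussian case we require $\mathbb E\|X_i\|^2\le1$. Let $V_i$ be a second, conditionally independent draw from $P_{T_i|X_i,S}$, and put $Z_i=(U_i,V_i)$.

**All single-letter entropies and mutual informations below are conditioned on $(Q,S)$.** Define
$$r_i=I(X_i;V_i|U_i),\qquad \Delta_i(P)=I(X_j;T_j|Z_j),$$
$$
\begin{aligned}
M_i(P)=\min\{&I(X_i;Y_i|X_j),\quad I(X_i;Y_i,V_i|X_j,U_i),\\
&I(X_i,X_j;Y_i)-r_j,\quad I(X_i,X_j;Y_i,V_i|U_i)-r_j\}.
\end{aligned}\tag{5}
$$
These quantities are finite in both classes. For $x\in\mathbb R^2$, write $\langle x\rangle=[0,x_1^+]\times[0,x_2^+]$.

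**Theorem 2.**

(a) *For every channel in either class,*
$$\bigcup_P\langle M(P)-\Delta(P)\rangle\ \subseteq\ \mathcal C\ \subseteq\ \operatorname{cl}\bigcup_P\langle M(P)\rangle .$$
*For the inner bound, transmitter $i$ needs only past values of the part of the state on which $P_{T_i|X_i,S}$ depends.*

(b) *For a finite deterministic channel, $\mathcal C$ is exactly the set of nonnegative pairs satisfying, for some input law and $i=1,2$,*
$$
\begin{aligned}
R_i&\le H(Y_i|T_j),& R_i+H(T_j|U_j)&\le H(Y_i),\\
R_i&\le H(Y_i,T_i|T_j,U_i),\quad& R_i+H(T_j|U_j)&\le H(Y_i,T_i|U_i).
\end{aligned}\tag{6}
$$
*It suffices to take $|\mathcal Q|\le9$ and $|\mathcal U_i|\le|\mathcal X_i|+3$.*

(c) *For a Gaussian channel, $\Delta_i\le\mathbb E\operatorname{rank}H_{ij}$. In particular, for scalar channels the bounds in (a) are within one bit per user, for every fading law.*

For two standard models, the optimization over input laws can be replaced by a formula in the link strengths. Let $\Phi$ be the set of nondecreasing 1-Lipschitz functions on $[0,\infty)$ that vanish at zero. Given nonnegative random levels $\ell_{11},\ell_{12},\ell_{21},\ell_{22}$ and $\phi\in\Phi^2$, put
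$$
\begin{aligned}
\Psi_i(\phi)=\min\{&\mathbb E\ell_{ii},\quad \mathbb E\phi_i(\ell_{ii}\vee\ell_{ji}),\quad \mathbb E[(\ell_{ii}\vee\ell_{ij})-\phi_j(\ell_{ij})],\\
&\mathbb E[\ell_{ij}-\phi_j(\ell_{ij})+\phi_i(\ell_{ji}\vee(\ell_{ii}-\ell_{ij}))]\}.
\end{aligned}
$$
The *layered erasure channel* has inputs in $\mathbb F^m$, levels in $\{0,\dots,m\}$, and outputs $Y_i=D^{m-\ell_{ii}}X_i+D^{m-\ell_{ij}}X_j$, where $D$ is the down-shift matrix.

**Theorem 3.**

(a) *For the layered erasure channel with any joint law of the levels, $\mathcal C=\bigcup_\phi\langle\Psi(\phi)\rangle$.*

(b) *For the scalar Gaussian channel, give a link with gain $H$ the level $\log(1+|H|^2)$. Then*
$$\bigcup_\phi\langle\Psi(\phi)-(6.2,6.2)\rangle\subseteq\mathcal C\subseteq\operatorname{cl}\bigcup_\phi\langle\Psi(\phi)+(2,2)\rangle.$$

**Method and credit.** In the converse, $U_i$ is a copy of the past interference caused by transmitter $i$. The code mirrors this choice: a description of that interference selects the next cloud centre $U_i$. The resulting constraints have the form of Han–Kobayashi constraints [9,10], with the common part chosen after the state is known.

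Retransmitting overheard interference is the idea of [2,11]. Reusing one message across blocks and decoding without recovering the descriptions comes from [12,13]. The independent copy $V_i$ comes from [6]. Layer-by-layer entropy profiles were used for other fading channels in [14,15].

## 3. The converse in Theorem 2(a)

Take a sequence of codes with vanishing error. Generate the copies $V_{it}$ and set
$$Q_t=S^{t-1},\qquad U_{it}=V_i^{t-1}.$$
Given $Q_t$, the pairs $(U_{1t},X_{1t})$ and $(U_{2t},X_{2t})$ are independent. All five variables are jointly independent of $S_t$. Choosing $t$ uniformly and including it in $Q$ therefore defines an input law $P$.

Given $(W_1,S^N)$, injectivity makes $Y_1^N$ equivalent to $T_2^N$. Given $S^N$, the pair $(W_2,T_2^N)$ is independent of $W_1$ and has the same law as $(W_2,V_2^N)$. Hence
$$
I(W_2;Y_1^N|W_1,S^N)=I(W_2;V_2^N|S^N)=\sum_t I(X_{2t};V_{2t}|U_{2t},S^t)=Nr_2. \tag{7}
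$$
Future states can be dropped here because, given $S^t$, they are independent of the messages and of all signals up to time $t$.

Let $(O_t,K_t)$ be either $(Y_{1t},\varnothing)$ or $((Y_{1t},V_{1t}),U_{1t})$. In both cases $K_t$ is a function of $O^{t-1}$. Given the messages, the states and $O^{t-1}$, the law of $O_t$ depends only on $(X_{1t},X_{2t},S_t)$. The chain rule gives
$$I(W_1,W_2;O^N|S^N)\le\sum_tI(X_{1t},X_{2t};O_t|K_t,S^t)=N\,I(X_1,X_2;O|K), \tag{8}$$
$$I(W_1;O^N|W_2,S^N)\le\sum_tI(X_{1t};O_t|X_{2t},K_t,S^t)=N\,I(X_1;O|X_2,K). \tag{9}$$

By Fano's inequality, $N(R_1-o(1))\le I(W_1;Y_1^N|S^N)$. This mutual information is at most the left side of (9). It also equals
$$I(W_1,W_2;Y_1^N|S^N)-I(W_2;Y_1^N|W_1,S^N),$$
which by (7) is at most the left side of (8) minus $Nr_2$. The two choices of $(O,K)$ give all four terms of (5), so $R_1\le M_1(P)+o(1)$. The same argument, with the same $P$, applies to user 2. ∎

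## 4. Achievability and the rest of Theorem 2

Fix an input law. We analyse receiver 1. The analysis of receiver 2 is symmetric and uses the same code.

### 4.1 Four tests

For $\sigma,\theta\in\{0,1\}$, let $J_{\sigma\theta}=I(A;O|K)$ with the following choices.

| $(\sigma,\theta)$ | $A$ | $O$ | $K$ |
|---|---|---|---|
| $(0,0)$ | $X_1$ | $(Y_1,V_1)$ | $(U_1,Z_2)$ |
| $(1,0)$ | $X_1$ | $Y_1$ | $Z_2$ |
| $(0,1)$ | $(X_1,Z_2)$ | $(Y_1,V_1)$ | $U_1$ |
| $(1,1)$ | $(X_1,Z_2)$ | $Y_1$ | $\varnothing$ |

Given $(Q,S)$, the triple $(U_1,X_1,V_1)$ is independent of $(Z_2,X_2,T_2)$, and $Z_2-X_2-T_2$ is a Markov chain. Let $(O,K')$ be $(Y_1,\varnothing)$ or $((Y_1,V_1),U_1)$. Injectivity gives $I(X_2;O|X_1,Z_2,K')=\Delta_1$. Consequently
$$I(X_1,Z_2;O|K')=I(X_1,X_2;O|K')-\Delta_1,$$
$$I(X_1;O|Z_2,K')=I(X_1,X_2;O|Z_2,K')-\Delta_1\ge I(X_1;O|X_2,K')-\Delta_1.$$
Thus $J_{\sigma\theta}-\theta r_2\ge M_1-\Delta_1$ in all four cases.

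A user of rate zero has one message and nothing to decode, but still runs the encoder below. It therefore suffices to prove that receiver 1 decodes whenever, for some $\varepsilon>0$,
$$J_{\sigma\theta}\ge R_1+\theta r_2+5\varepsilon\qquad\text{for all }\sigma,\theta. \tag{10}$$

Define the information densities
$$\imath_{\sigma\theta}=\log\frac{dP_{A|O,K,Q,S}}{dP_{A|K,Q,S}},$$
choosing versions of the derivatives that integrate to at most one for every conditioning value. A block of length $n$ *passes test $(\sigma,\theta)$* if the sum of $\imath_{\sigma\theta}$ over the block is at least $n(J_{\sigma\theta}-\varepsilon)$.

If, given $(O,K,Q,S)^n$, a word $A^n$ has law $\prod P_{A|K,Q,S}$, then Markov's inequality gives
$$\Pr(\text{test }(\sigma,\theta)\text{ is passed})\le2^{-n(J_{\sigma\theta}-\varepsilon)}. \tag{11}$$

### 4.2 The code

Use $B$ blocks of length $n$, so $N=nB$. User $i$ has $\lceil2^{NR_i}\rceil$ messages. Draw $Q^N$ i.i.d. as part of the code, and put $L_i=\lceil2^{n(r_i+2\varepsilon)}\rceil$.

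User $i$ has a tree whose nodes for block $k$ are the sequences $\nu\in\mathbb Z_{L_i}^{k-1}$. Independently for each user and node, draw a word $\mathbf U_i(\nu)\sim\prod P_{U_i|Q}$. Given this word, draw independently

* $\mathbf X_i(\nu,w)\sim\prod P_{X_i|U_i,Q}$ for every message $w$;
* $\mathbf V_i(\nu,l)\sim\prod P_{V_i|U_i,Q,S}$ for every $l\in\mathbb Z_{L_i}$;
* $\xi_i(\nu,l)$ uniform on $[0,1]$ for every $l\in\mathbb Z_{L_i}$.

The products use the values of $Q$ and $S$ in block $k$. The words $\mathbf V_i$ are stored as independent random seeds and evaluated after the block. Since
$$P_{V_i|U_i,Q,S}=\int P_{T_i|X_i,S}\,dP_{X_i|U_i,Q},$$
this evaluation needs only the state information allowed in the theorem.

**Encoding.** At node $\nu$, transmitter $i$ sends $\mathbf X_i(\nu,W_i)$. After the block, let $\lambda$ be the density of $\prod P_{V_i|X_i,S}$ with respect to $\mu=\prod P_{V_i|U_i,Q,S}$. It exists almost surely because $r_i<\infty$. With $\Gamma=2^{n(r_i+\varepsilon)}$, the transmitter selects the least $l$ such that
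$$\Gamma\,\xi_i(\nu,l)\le\lambda(\mathbf V_i(\nu,l)),$$
or $l=0$ if there is none. It then moves to node $(\nu,l)$.

**Decoding.** Knowing the states, receiver 1 can run encoder 1 on any message $w$. This gives words $(\mathbf U_1,\mathbf X_1,\mathbf V_1)$ in every block. Any path $\pi\in\mathbb Z_{L_2}^B$ gives words $\mathbf Z_2=(\mathbf U_2,\mathbf V_2)$ in every block. The receiver outputs the unique $w$ for which some $\pi$ makes all four tests pass in all blocks.

### 4.3 The true message passes

The selection rule is truncated rejection sampling. Condition on a block's $(\mathbf Q,\mathbf S,\mathbf U_i,\mathbf X_i)$ and put
$$\delta=\int_{\lambda>\Gamma}\lambda\,d\mu,\qquad \kappa=\int\min(\lambda,\Gamma)\,d\mu\in[1-\delta,1].$$
The law of large numbers gives $\mathbb E\delta\to0$. Each trial succeeds with probability $\kappa/\Gamma$, so all trials fail with probability
$$\eta\le\exp(-(1-\delta)2^{n\varepsilon}).$$

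Given success, the selected word has density $\min(\lambda,\Gamma)/\kappa$. Its law therefore dominates $(1-\eta)\mathbf 1_{\lambda\le\Gamma}\lambda\mu$. It is thus within $\delta+\eta$ of $\lambda\mu$ in total variation.

The two selections and the channel noise are conditionally independent. So the true tuple in each block is within $o(1)$ of the i.i.d. single-letter law. For fixed $B$, the true message and true path pass all $4B$ tests with probability tending to one.

### 4.4 No wrong message passes

Condition on the messages and on $(Q^N,S^N)$. Let $\mathcal F_k$ be generated by the code variables and channel noise of the first $k$ blocks.

Write a candidate path as $\pi=\pi^*+e$, where $\pi^*$ is the true path of user 2 and $e\in\mathbb Z_{L_2}^B$. Let $k_2$ be the first nonzero position of $e$, with $k_2=B+1$ if $e=0$. For large $n$ we have $L_2\le\Lambda:=2^{n(r_2+3\varepsilon)}$. Hence at most $\Lambda^{B-k_2+1}$ offsets have a given $k_2$.

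Fix $w\ne W_1$, an offset $e$, and $k_1\in\{1,\dots,B+1\}$. Let $E$ be the event that $(w,\pi^*+e)$ passes and that $w$ first selects a different child from $W_1$ in block $k_1$. The value $k_1=B+1$ means that it never does.

For $k\notin\{k_1,k_2\}$, set $\sigma_k=\mathbf 1_{k>k_1}$ and $\theta_k=\mathbf 1_{k>k_2}$. Let $E_k\in\mathcal F_k$ be the event that both of the following hold:

1. At the start of block $k$, the nodes of $w$ and $W_1$ are equal if $\sigma_k=0$, and different if $\sigma_k=1$.
2. Test $(\sigma_k,\theta_k)$ passes with the candidate's $A$ and the true $(O,K)$.

On $E$, the candidate has the true $(\mathbf U_1,\mathbf V_1)$ for $k<k_1$ and the true $\mathbf Z_2$ for $k<k_2$. Hence $E\subseteq\bigcap_kE_k$.

Condition 1 is determined by $\mathcal F_{k-1}$. Suppose it holds, and condition also on the true tuple of block $k$.

* If $\sigma_k=0$, the candidate $\mathbf X_1$ is an unused word at the true node. It has law $\prod P_{X_1|U_1,Q}$.
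* If $\sigma_k=1$, it belongs to another node and has law $\prod P_{X_1|Q}$.
* If $\theta_k=1$, the candidate $\mathbf Z_2$ belongs to a node other than the true one. Its child index $\pi_k^*+e_k$ is independent of the variables at that node. So it has law $\prod P_{Z_2|Q,S}$, independently of the candidate $\mathbf X_1$.

In every row of the table, the candidate's $A$ therefore has law $\prod P_{A|K,Q,S}$. By (10) and (11),
$$\Pr(E_k\mid\mathcal F_{k-1})\le2^{-n(R_1+\varepsilon)}\Lambda^{-\theta_k}.$$

At least $B-2$ blocks are counted, and at least $B-k_2-1$ of them have $\theta_k=1$. Multiply the conditional bounds and sum over $w,e,k_1$. The probability that a wrong message passes is at most
$$(B+1)^2\,2^{nBR_1}\,2^{-n(B-2)(R_1+\varepsilon)}\Lambda^2=(B+1)^2\,2^{n(2R_1+2r_2-(B-8)\varepsilon)}.$$
This tends to zero for a sufficiently large fixed $B$.

In the Gaussian case, replace any transmitted block of energy above $n(1+\varepsilon)$ by zero. This happens with probability $o(1)$. Appending $\lceil\varepsilon N\rceil$ silent slots then enforces the power constraint, at a rate loss that vanishes with $\varepsilon$.

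Finally, fix a realization of the code for which the sum of the two error probabilities is small. This proves Theorem 2(a). ∎

### 4.5 Proof of Theorem 2(b) and (c)

For a deterministic channel, $V_i=T_i$. Thus $\Delta_i=0$, and (5) becomes (6).

After moving $H(T_j|U_j)$ to the right, (6) involves eight averages over $Q$. Carathéodory's theorem gives $|\mathcal Q|\le9$. For each value of $Q$, the variable $U_i$ enters only through
$$H(T_i|U_i),\qquad H(Y_i,T_i|T_j,U_i),\qquad H(Y_i,T_i|U_i).$$
These three averages and the law of $X_i$ can be preserved with $|\mathcal X_i|+3$ values of $U_i$. The union of the regions is then compact, so no closure is needed. This proves (b).

For (c), fix the state and project $T_j$ and $V_j$ onto the range of $H_{ij}$. The discarded components are independent noise. In that range, $T_j-V_j$ is Gaussian with covariance $2I$, so
$$I(X_j;T_j|U_j,V_j)\le h(T_j-V_j)-h(\Omega_i)=\operatorname{rank}H_{ij}.$$
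Average over the state. ∎

## 5. Erasure channels

### Proof of Theorem 3(a)

Use logarithms to base $|\mathbb F|$, and write $X_i^{[k]}$ for the first $k$ coordinates of $X_i$. Given an input law, set $\phi_i(k)=H(X_i^{[k]}|U_i)$. The increments lie in $[0,1]$, so $\phi_i$ extends to a member of $\Phi$.

Since the state is independent of $(Q,U_i,X_i)$,
$$H(T_i|U_i)=\mathbb E\phi_i(\ell_{ji}),\qquad H(Y_i,T_i|T_j,U_i)=\mathbb E\phi_i(\ell_{ii}\vee\ell_{ji}).$$
Counting coordinates gives
$$H(Y_i|T_j)\le\mathbb E\ell_{ii},\qquad H(Y_i)\le\mathbb E(\ell_{ii}\vee\ell_{ij}).$$

The last $\ell_{ij}$ coordinates of $Y_i$ have entropy at most $\ell_{ij}$. The other coordinates, together with $T_i$, are equivalent to the first $\ell_{ji}\vee(\ell_{ii}-\ell_{ij})$ coordinates of $X_i$. Therefore
$$H(Y_i,T_i|U_i)\le\mathbb E\big[\ell_{ij}+\phi_i(\ell_{ji}\vee(\ell_{ii}-\ell_{ij}))\big].$$
Thus (6) implies $R_i\le\Psi_i(\phi)$.

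Conversely, given $\phi$, take $Q$ constant and the inputs uniform. Obtain $U_i$ by erasing coordinate $k$ of $X_i$, independently, with probability $\phi_i(k)-\phi_i(k-1)$. Then $H(X_i^{[k]}|U_i)=\phi_i(k)$. The last $\ell_{ij}$ coordinates of $Y_i$ are uniform and independent of $(U_i,X_i)$, and all three inequalities above are equalities. ∎

Taking $m=1$ and $\tau_i=\phi_i(1)$ proves the finite-field part of Theorem 1.

### Proof of Corollary 1

For a pair in $\mathcal O$, the choice $\tau_i=R_i/a_i$ satisfies (2). With this choice, (3) reads
$$(a_i-c_i-u_i)\tau_i\le c_j(1-\tau_j). \tag{12}$$

**(a)** Here $c_i=d_i=p$ and $a_i=\beta p$, so $\tau_i\le1/\beta$. The left side of (12) is at most $p(1-1/\beta)$, and the right side is at least that.

**(b)** Put $s=c+d-cd$ and $e=d(1-c)$. Then $a=b=s$ and $a-c-u=ce$, so (12) is $e\tau_i+\tau_j\le1$. The inequalities of $\mathcal O$ give $(c/s)\tau_i+\tau_j\le1$. This suffices when $es\le c$.

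If $es>c$, then $ds>c\ge s-d$, so $s(1-d)<d$. Since $s-d=c(1-d)$, this gives $s^2/(s+c)<d$. Hence $R_1=R_2=s^2/(s+c)$ lies in $\mathcal O$. At this point (2) forces $\tau_1=\tau_2=s/(s+c)$, which violates (12).

**(c)** By symmetry and linearity we may take $\tau_1=\tau_2=\tau$. The constraints become $R\le\min\{d,\ a\tau,\ b-c\tau,\ c+u\tau\}$. Eliminating $\tau\in[0,1]$ gives (4).

**(d)** Start with independent links, $d=1/2$ and $c=1/10$. The four terms of (4) are $0.5$, $0.4653\ldots$, $0.505$ and $0.4608\ldots$. For small $\eta\neq0$, add
$$\eta\big[(-1)^{\alpha_{11}+\alpha_{12}+\alpha_{21}}+(-1)^{\alpha_{22}+\alpha_{12}+\alpha_{21}}\big]$$
to the probability of each state. This preserves every pairwise marginal and changes both $u_i$ by $-2\eta$. The last term of (4) remains the smallest. Its derivative in $u$ is $c(b-c)/(c+u)^2>0$, so the capacity region changes. ∎

## 6. Packet networks

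In the packet model of [1], transmitter $i$ has $m_i$ packets and rate $m_i/N$. At time $t$ it sends their linear combination with coefficient row $v_i(t)\in\mathbb R^{m_i}$. This row has norm at most one and depends only on $\alpha^{t-1}$. Each link also has a real gain, which is nonzero whenever the link is on.

Let $F_{ik}$ be the matrix whose $t$-th row is $\alpha_{ik}(t)g_{ik}(t)v_k(t)$. Receiver $i$ decodes when
$$\operatorname{rank}[F_{ii}\ F_{ij}]-\operatorname{rank}F_{ij}=m_i. \tag{13}$$
As in the protocols of [1], we require (13) with probability tending to one. We now prove the packet part of Theorem 1.

### Converse

Let $\mathcal T_i(t)$ be the span of the rows $v_i(s)$ with $s\le t$ and $\alpha_{ji}(s)=1$. Call slot $t$ *fresh* for user $i$ if $v_i(t)\notin\mathcal T_i(t-1)$. Let $N\tau_i$ be the expected number of fresh slots. Freshness is independent of the current state, so
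$$\mathbb E\operatorname{rank}F_{ji}=\mathbb E\dim\mathcal T_i(N)=Nc_i\tau_i.$$

Counting nonzero rows gives $\mathbb E\operatorname{rank}F_{ii}\le Nd_i$ and $\mathbb E\operatorname{rank}[F_{ii}\ F_{ij}]\le Nb_i$.

A row of $F_{ii}$ lies in $\mathcal T_i(N)$ unless its slot is fresh and $(\alpha_{ii},\alpha_{ji})=(1,0)$. Hence $\mathbb E\operatorname{rank}F_{ii}\le Na_i\tau_i$.

A row of $[F_{ii}\ F_{ij}]$ lies in $\mathcal T_i(N)\oplus0$ unless either $\alpha_{ij}=1$, or its slot is fresh and $(\alpha_{ii},\alpha_{ij},\alpha_{ji})=(1,0,0)$. Hence
$$\mathbb E\operatorname{rank}[F_{ii}\ F_{ij}]\le N(c_i\tau_i+c_j+u_i\tau_i).$$

The left side of (13) is nonnegative and at most $\operatorname{rank}F_{ii}$. Its expectation is at least $(1-o(1))m_i$. Passing to a limit point of $(\tau_1,\tau_2)$ gives (2) and (3).

### Achievability

Put $k_i=\lfloor N\tau_i\rfloor$. Transmitter $i$ uses two phases.

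1. For $t\le k_i$, it draws independent standard Gaussian rows $v_i(t)$. Let $C_i$ be the set of these slots with $\alpha_{ji}=1$, and let $P_i$ be the rest of these slots.
2. For $t>k_i$, it uses independent standard Gaussian combinations of the rows indexed by $C_i$.

Before transmission, each nonzero row is normalized and multiplied by an independent uniform scalar in $(0,1)$.

Fix the states and gains. The rows indexed by $C_i$ span a space of dimension $h_i=\min(m_i,|C_i|)$. Almost surely, the rows indexed outside $P_i$ are in general position in that space, and the rows indexed by $P_i$ are generic in $\mathbb R^{m_i}$. So for every set $J$ of slots,
$$\rho_i(J):=\dim\operatorname{span}\{v_i(t):t\in J\}=\min\{m_i,\ |J|,\ |C_i|+|J\cap P_i|\}. \tag{14}$$

We use the defect form of Rado's theorem [16]. For nonempty finite sets of vectors $E_1,\dots,E_N$, the largest dimension spanned by one vector from each set is
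$$\min_J\Big(N-|J|+\dim\operatorname{span}\bigcup_{t\in J}E_t\Big).$$
Apply it with $E_t$ consisting of the two parts of row $t$ of $[F_{11}\ F_{12}]$, each padded with zeros and taken before the random scaling. A selection corresponds to setting one of the two scalars to one and the other to zero. Some minor of the stated size is therefore a nonzero polynomial in the scalars, and is almost surely nonzero.

With $D_1=\{t:\alpha_{11}(t)=1\}$ and $D_2=\{t:\alpha_{12}(t)=1\}$, we obtain
$$\operatorname{rank}[F_{11}\ F_{12}]\ge\min_J\{N-|J|+\rho_1(J\cap D_1)+\rho_2(J\cap D_2)\}.$$

Since $D_2\cap P_2=\varnothing$ and $C_2\subseteq D_2$, we have $\rho_2(J\cap D_2)=\min(h_2,|J\cap D_2|)$ and $\operatorname{rank}F_{12}=h_2\le|C_2|\le|D_2|$. Insert (14), and in each of the six resulting cases use
$$N-|J|+|J\cap E|+|J\cap E'|\ge|E\cup E'|.$$
The left side of (13), for $i=1$, is then at least
$$\min\big\{m_1,\ |D_1|,\ |C_1|+|D_1\cap P_1|,\ |D_1\cup D_2|-|C_2|,\ |C_1|+|(D_1\cap P_1)\cup D_2|-|C_2|\big\}.$$

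After division by $N$, the last four entries converge in probability to
$$d_1,\qquad a_1\tau_1,\qquad b_1-c_2\tau_2,\qquad (c_1+u_1)\tau_1+c_2-c_2\tau_2.$$
Receiver 1 therefore decodes at every rate below their minimum, whatever the value of $m_2$. Receiver 2 is symmetric. Fixing the random coefficients by averaging and taking the closure completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3(b)

Below, $\Omega$ and $\Omega'$ are independent $\mathcal{CN}(0,1)$ noises. For any input law, define $\psi_i$ by
$$\psi_i(\log(1+\gamma))=I(X_i;\sqrt\gamma X_i+\Omega\mid U_i).$$
By the I-MMSE identity [17], the derivative of the right side in $\gamma$ is $\log e$ times the conditional minimum mean-square error. A linear estimator bounds this error by $1/(1+\gamma)$. Hence $\psi_i\in\Phi$. Also $r_j=\mathbb E\psi_j(\ell_{ij})$.

Let $A_1,\dots,A_4$ be the four mutual informations in (5) for $i=1$, before $r_2$ is subtracted. Two independent observations at signal-to-noise ratios $\gamma$ and $\gamma'$ are equivalent to one at $\gamma+\gamma'$. Thus
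$$0\le A_2-\mathbb E\psi_1(\ell_{11}\vee\ell_{21})\le1. \tag{15}$$

Put $s^2=1+|H_{12}|^2$, $G=H_{11}X_1/s+\Omega'$ and $A_*=I(X_1;G,V_1|U_1)$. The number $1+|H_{21}|^2+|H_{11}|^2/s^2$ lies between $2^{\ell_{21}\vee(\ell_{11}-\ell_{12})}$ and twice that value. So
$$0\le A_*-\mathbb E\psi_1(\ell_{21}\vee(\ell_{11}-\ell_{12}))\le1. \tag{16}$$

Given the state, $Y_1-sG$ has power at most $2s^2$. The Gaussian maximum-entropy bound gives
$$I(X_1,X_2;Y_1|G,V_1,U_1)\le\mathbb E\ell_{12}+1,\qquad I(X_1;G|Y_1,V_1,U_1)\le1.$$
Since $A_4=I(X_1;Y_1,V_1|U_1)+I(X_2;T_2)$, the chain rule yields
$$A_*-1+I(X_2;T_2)\le A_4\le A_*+\mathbb E\ell_{12}+1. \tag{17}$$

**Outer bound.** The maximum-entropy bound also gives $A_1\le\mathbb E\ell_{11}$. Because the inputs are independent given $Q$, it gives $A_3\le\mathbb E(\ell_{11}\vee\ell_{12})+1$. Together with (15)–(17) and symmetry, this proves $M_i\le\Psi_i(\psi)+2$.

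**Inner bound.** Given $\phi$, take $Q$ constant and
$$X_i=\sqrt{3/2}\sum_{k\ge1}2^{-k}B_{ik},$$
where the digits are independent and uniform on $\{\pm1\pm\sqrt{-1}\}$. Obtain $U_i$ by erasing digit $k$, independently, with probability $(\phi_i(2k)-\phi_i(2k-2))/2$.

The input has power one and is uniform on a square of area six. With $k_0=\log(\pi e/6)<0.51$, the entropy power inequality gives
$$I(X_i;\sqrt\gamma X_i+\Omega)\ge\log(1+\gamma)-k_0. \tag{18}$$
Applying (18) in each state gives
$$A_1\ge\mathbb E\ell_{11}-k_0,\qquad A_3\ge\mathbb E(\ell_{11}\vee\ell_{12})-k_0,\qquad I(X_2;T_2)\ge\mathbb E\ell_{12}-k_0.$$
With (15)–(17), it follows that $M_i\ge\Psi_i(\psi)-1-k_0$.

It remains to compare $\psi$ with $\phi$. Drop the user index. Let $x=\log(1+\gamma)$ and $Y=\sqrt\gamma X+\Omega$, and choose an integer $m\ge0$ with $\delta=2m-x\in[-1,1]$. The first $m$ digits $B^m$ satisfy $H(B^m|U)=\phi(2m)$. The remaining digits contribute power $4^{-m}$. So both $I(X;Y|B^m)$ and $I(X;Y|B^m,U)$ are at most $\omega=\log(1+2^{-\delta})$. By (18),
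$$H(B^m|Y)=2m-I(X;Y)+I(X;Y|B^m)\le\delta+k_0+\omega.$$
Therefore
$$\phi(2m)-\delta-k_0-\omega\le\psi(x)\le\phi(2m)+\omega.$$
Since $\phi\in\Phi$ and $\delta^++\omega=\log(1+2^{|\delta|})\le\log3$, we get
$$-k_0-\log3\le\psi(x)-\phi(x)\le\log3.$$

Hence $\Psi_i(\psi)\ge\Psi_i(\phi)-k_0-2\log3$. Using $\Delta_i\le1$,
$$M_i-\Delta_i\ge\Psi_i(\phi)-(2+2k_0+2\log3)>\Psi_i(\phi)-6.2.$$
Theorem 2(a) completes the proof. ∎

## 8. Correlation in time

**Corollary 2.** *Suppose the states form a stationary irreducible finite Markov chain, and both transmitters know $S^{t-1}$. Let $(S^-,S)$ be two consecutive states. Redefine an input law by requiring that $Q$ contain $S^-$ and that $(Q,U_1,X_1,U_2,X_2)$ be independent of $S$ given $S^-$, keeping the factorization given $Q$. Then the two inclusions of Theorem 2(a) hold, with zero gap for deterministic channels and at most one bit for scalar Gaussian channels.*

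*In particular, the erasure-channel capacity region is obtained from (2) and (3) by conditioning the five parameters on $S^-$, allowing $\tau_i$ to depend on $S^-$, and averaging each inequality over $S^-$.*

*Proof.* Give the initial state to all nodes; in a code this costs one idle slot. The variables of Section 3 then form an input law of the stated kind, and (7)–(9) are unchanged.

For achievability, generate $Q_t$ from $P_{Q|S^-}(\cdot|S_{t-1})$ using a seed in the code. Generate the symbols of $\mathbf U_i$ and $\mathbf X_i$ at time $t$ from $Q_t$ and further independent seeds. This is causal. Conditional on $(Q^N,S^N)$, the code has exactly the distribution used in Section 4. That proof applies with the ergodic theorem in place of the law of large numbers. The bounds on $\Delta_i$ hold state by state.

For the erasure channel, apply the calculation of Section 5 conditionally on $S^-$. Equality is attained with $Q=S^-$. ∎
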